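\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Degrees of toric ideals and hypergeometric operators]{Degrees of toric ideals and the order of hypergeometric operators}
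\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in each dimension, all but finitely many projective toric varieties have an ideal generated in degree at most the degree of the variety. This proves the toric degree conjecture recorded by Sturmfels [Proc. Sympos. Pure Math. \textbf{62} (1997), 437--449] up to finitely many cases in each dimension, with no assumption on the singularities, the depth, or the number of variables. The same bound holds in each codimension for all sufficiently large degrees. The proof shows that a minimal generator whose degree is close to the volume cannot have larger degree than all circuits. Its main tool is a sharp bound, with a description of equality, for the gaps between the values of a linear form on a lattice fiber. Consequently, in fixed dimension or codimension, an $A$-hypergeometric family of large generic rank is defined at every parameter by operators whose order is at most that rank.
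\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A linear ordinary differential equation has as many independent solutions as its order. For an $A$-hypergeometric system, the generic number of solutions is the volume of a polytope, while the orders of the equations are the degrees of the generators of a toric ideal. In this paper, we compare these two quantities.

Let $A=(a_1,\ldots,a_n)\in\Z^{d\times n}$ have rank $d$, and let $D$ be the Weyl algebra in $x_1,\ldots,x_n$. The toric ideal $I_A\subset\C[\partial_1,\ldots,\partial_n]$ is spanned by the binomials $\partial^p-\partial^q$ such that $Ap=Aq$. The hypergeometric system of \cite{GZK89} with parameter $\beta\in\C^d$ is
\[
M_A(\beta)=D\big/\bigl(DI_A+\textstyle\sum_{i}D(E_i-\beta_i)\bigr),
\quad E_i=\sum_j a_{ij}x_j\partial_j.
\]
Its rank for generic $\beta$ is $\vol(A)$, the volume of $\conv(0,a_1,\ldots,a_n)$ normalized by the lattice $\Z A$ \cite{Ado94}. We call $A$ homogeneous if $I_A$ is homogeneous for the standard grading. In that case $I_A$ defines a projective variety of dimension $d-1$, codimension $n-d$, and degree $\vol(A)$.

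The behavior of this family at special parameters reflects the homological algebra of $I_A$. Rank jumps are located by local cohomology \cite{MMW05}. Schulze and Walther computed the generic characteristic cycles \cite{SW08}, and Tan recently proved that their multiplicities are upper semicontinuous in $\beta$ \cite{Tan26}. The generators of $I_A$ are visible in the same way: if $A$ is homogeneous and one discards the generators above some degree, the rank increases at some parameter (Proposition~\ref{prop:truncation}). It is thus natural to ask whether the generic rank bounds the order of the operators needed at all parameters.

For homogeneous $A$, this asks whether $I_A$ is generated in degree at most $\vol(A)$. This is the toric case of \cite[Conjecture~4.1]{Stu97}, and it would follow from the Eisenbud--Goto conjecture \cite{EG84}. Both conjectures fail for general projective varieties \cite{MP18}, but their toric cases have remained open. They are known for arithmetically Cohen--Macaulay varieties \cite{EG84}, for curves \cite{GLP83}, in codimension two \cite{PS98}, and for simplicial toric rings that are seminormal or have an isolated singularity \cite{Nit12,HH03}. For arbitrary homogeneous $A$, Sturmfels bounded the degrees of generators by $(n-d)\vol(A)$ \cite[Lemma~4.6]{Stu97}. Caviglia and Hilmer recently bounded the regularity by $e^e(e-1)$, where $e=\vol(A)$ \cite{CH26}. We prove the conjectured bound itself when the volume is large.

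\begin{theorem}\label{thm:toric}
For every $k\ge1$ there is an integer $e_k$ with the following property. If $A\in\Z^{d\times n}$ is homogeneous of rank $d$, with
\[
\min(d,n-d)\le k\quad\text{and}\quad\vol(A)\ge e_k,
\]
then $I_A$ is generated by binomials of degree at most $\vol(A)$. In particular, for each $d$ this bound holds for all but finitely many configurations of distinct vectors, up to linear isomorphism.
\end{theorem}

The bound is attained by hypersurfaces. Our proof uses compactness and gives no explicit value for $e_k$. We do not settle the conjecture for $\vol(A)<e_k$, and we make no claim about higher syzygies.

Theorem~\ref{thm:toric} follows from a more precise result for lattice ideals. Let $\Lambda\subset\Z^n$ be a subgroup whose elements have coordinate sum zero, and let $I_\Lambda$ be generated by the binomials $\partial^p-\partial^q$ with $p-q\in\Lambda$. Write $\vol(\Lambda)$ for its normalized volume and $\cir(\Lambda)$ for the largest degree of a circuit; see Section~\ref{sec:lattices}. One always has $\cir(\Lambda)\le\vol(\Lambda)$.

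\begin{theorem}\label{thm:general}
For every $d\ge1$ there is a positive integer $N_d$ such that every homogeneous lattice ideal $I_\Lambda$ of Krull dimension at most $d$, in any number of variables, is generated in degree at most
\begin{equation}\label{eq:main}
\max\Bigl\{N_d,\ \bigl(1-\tfrac1{N_d}\bigr)\vol(\Lambda),\ \cir(\Lambda)\Bigr\}.
\end{equation}
\end{theorem}

Sturmfels had asked whether the circuits alone bound the degrees, which would have implied the conjecture. Ho\c{s}ten and Thomas found a counterexample \cite[Example~4.7]{Stu97}, and no polynomial in $\cir(\Lambda)$ suffices in general \cite{TT19}. By Theorem~\ref{thm:general}, in fixed dimension such examples have generators either of bounded degree or of degree a fixed proportion below the volume.

The proof considers a sequence of binomials violating \eqref{eq:main}. A counting argument bounds the number of variables that they involve. Their exponents then split into bounded and unbounded ones, and the unbounded exponents are replaced in the limit by a single linear form $\omega$. This form omits an interval of values on a fixed lattice fiber. We bound the length of such an interval by the volume of a lifted polytope and show that equality forces $\omega$ to be integral. Integrality then produces a circuit of the required degree.

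Several ingredients have earlier sources. The pigeonhole argument of Lemma~\ref{lem:hall} extends Gomory's argument for group relaxations \cite{Gom65} from one simplex to a triangulation. The support bound combines distinct subset sums, as in \cite{ES06}, with the Steinitz lemma, as in \cite{EW17,EHK18}. Identification of variables was used in codimension two in \cite{PS98}.

Section~\ref{sec:lattices} introduces the volumes and the generating set that we use. Section~\ref{sec:gaps} proves the gap theorem. We bound the support of an extremal binomial in Section~\ref{sec:support} and prove Theorem~\ref{thm:general} in Section~\ref{sec:limits}. Section~\ref{sec:gkz} deduces Theorem~\ref{thm:toric} and the consequences for hypergeometric families, including nonhomogeneous ones.

\section{Lattices, volumes, and separated vectors}\label{sec:lattices}

Let $\Omega$ be a finite set. We write $\mathbf e_j$ for the unit vectors of $\Z^\Omega$, and $\zeta=\zeta^+-\zeta^-$ for the decomposition of a vector into its positive and negative parts. Inequalities between vectors are coordinatewise.

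A \emph{homogeneous lattice} is a subgroup $\Lambda\subset\Z^\Omega$ whose elements have coordinate sum zero. The degree of $\zeta\in\Lambda$ is $\deg\zeta=\sum_j\zeta_j^+$. The \emph{fiber} of $u\in\N^\Omega$ is the finite set $(u+\Lambda)\cap\N^\Omega$. Put $\Gamma=\Z^\Omega/\Lambda$, and let $a_j$ be the class of $\mathbf e_j$. The group $\Gamma$ may have torsion, and its rank $d(\Lambda)$ is the Krull dimension of the quotient by $I_\Lambda$. The images of the $a_j$ in $\Gamma_\R=\Gamma\otimes\R$ lie in an affine hyperplane not containing the origin. A subset of $\Omega$ is called independent, or a basis, if the corresponding vectors of $\Gamma_\R$ are so.

\begin{definition}
The volume of a basis $\sigma$ is $\vol(\sigma)=[\Gamma:\sum_{j\in\sigma}\Z a_j]$. The \emph{volume} $\vol(\Lambda)$ is the sum of the volumes of the maximal simplices in a triangulation of the configuration $(a_j)_{j\in\Omega}$.
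\end{definition}

This is a fixed multiple of Euclidean volume, so it does not depend on the triangulation. For $\Lambda=\ker_\Z A$ it equals $\vol(A)$.

We use two operations. The \emph{restriction} of $\Lambda$ to $S\subseteq\Omega$ is $\Lambda_S=\Lambda\cap\Z^S$. To \emph{merge} a set of indices is to replace the corresponding coordinates by their sum and to take the image of $\Lambda$. A \emph{circuit} is a nonzero $\zeta\in\Lambda$ that generates $\Lambda_{\supp\zeta}$. Circuits of a restriction are circuits of $\Lambda$.

\begin{lemma}\label{lem:monotone}
Restriction and merging do not increase the volume. Moreover, $\cir(\Lambda)\le\vol(\Lambda)$.
\end{lemma}

\begin{proof}
Choose $S'\subseteq\Omega$ giving a basis of $\Gamma_\R$ modulo the span of $S$. Adjoin $S'$ to each maximal simplex of a triangulation for $\Lambda_S$. The resulting simplices have disjoint interiors, and their volumes are at least those of the original ones. This treats restriction.

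Merging $i$ and $j$ replaces $\Gamma$ by $\Gamma/\Z(a_i-a_j)$. If $a_i-a_j$ is torsion, the polytope is unchanged and no index increases. Otherwise, triangulate the merged configuration so that every maximal simplex contains the merged point. Replacing this point by both $i$ and $j$ gives bases for $\Lambda$ of the same volumes. Their interiors are disjoint because their projections are.

Finally, let $\zeta$ be a circuit with support $S$. The simplices $S\setminus\{j\}$ with $\zeta_j>0$ form a triangulation for $\Lambda_S$ and have volumes $\zeta_j$. Hence $\deg\zeta=\vol(\Lambda_S)$.
\end{proof}

\begin{definition}\label{def:separated}
For a nonzero $g\in\Lambda$, put $X=\supp g^-$, $Y=\supp g^+$, and $t(\zeta)=\sum_{y\in Y}\zeta_y$. We call $g$ \emph{separated} if no $\zeta\in\Lambda_{X\cup Y}$ satisfies
\begin{equation}\label{eq:mixed}
\zeta\ge-g^-,\quad 0<t(\zeta)<\deg g.
\end{equation}
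\end{definition}

Equivalently, no point of the fiber of $g^-$ in $\N^{X\cup Y}$ has support meeting both $X$ and $Y$. The condition is therefore unchanged when $g$ is replaced by $-g$.

\begin{lemma}\label{lem:generate}
There are finitely many separated vectors, none is a proper multiple of an element of $\Lambda$, and their binomials generate $I_\Lambda$.
\end{lemma}

\begin{proof}
If $\zeta\in\Lambda\setminus\{0,g\}$ has $\zeta^\pm\le g^\pm$, then $\zeta$ satisfies \eqref{eq:mixed}. This gives the second assertion and, by Dickson's lemma, the first. If $g$ is not separated, let $z=g^-+\zeta$ with $\zeta$ as in \eqref{eq:mixed}. Then
\[
\partial^{g^+}-\partial^{g^-}=(\partial^{g^+}-\partial^z)+(\partial^z-\partial^{g^-}),
\]
and each summand is a variable times a binomial of $I_\Lambda$ of smaller degree. The last assertion follows by induction on the degree.
\end{proof}

Let $m(\Lambda)$ be the largest degree of a separated vector, with $m(0)=\cir(0)=0$. We will prove that \eqref{eq:main} is an upper bound for $m(\Lambda)$.

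\section{Gaps in a lattice fiber}\label{sec:gaps}

\subsection{The lifted polytope}

Let $\omega$ be a linear form on $\Lambda_\R$, and choose $w\in\R^\Omega$ with $\omega(\zeta)=w\cdot\zeta$. Put $\hat a_j=(a_j,w_j)\in\Gamma_\R\times\R$ and $Q=\conv(\hat a_j:j\in\Omega)$. For a basis $\sigma$, let $\psi_\sigma$ be the linear form on $\Gamma_\R$ with $\psi_\sigma(a_j)=w_j$ for $j\in\sigma$, and set
\[
r_\sigma(j)=\psi_\sigma(a_j)-w_j.
\]

\begin{definition}
We denote by $W_\Lambda(\omega)$ the $d(\Lambda)$-dimensional volume of $Q$, normalized so that the simplex with vertices $\hat a_i$, $i\in\sigma\cup\{j\}$, has volume $\vol(\sigma)|r_\sigma(j)|$.
\end{definition}

Another choice of $w$ changes $Q$ by a shear. The function $W_\Lambda$ is continuous, is positive for $\omega\ne0$, and satisfies $W_\Lambda(\lambda\omega)=|\lambda|W_\Lambda(\omega)$. The first paragraph of the proof of Lemma~\ref{lem:monotone}, applied to lifted simplices, gives
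\begin{equation}\label{eq:W-restrict}
W_{\Lambda_S}(\omega)\le W_\Lambda(\omega).
\end{equation}

\begin{lemma}\label{lem:merge-two}
Let $\bar\Lambda$ be obtained from a homogeneous lattice $\Lambda'$ by merging two indices $p,q$.
\begin{enumerate}
\item If the kernel of $\Lambda'\to\bar\Lambda$ is generated by $k(\mathbf e_q-\mathbf e_p)$ with $k>0$, then $\vol(\Lambda')=k\vol(\bar\Lambda)$.
\item If this kernel is zero, and $\lambda$ is the linear form on $\bar\Lambda$ induced by $\zeta\mapsto\zeta_q$, then $\vol(\Lambda')\ge W_{\bar\Lambda}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient groups satisfy $\bar\Gamma=\Gamma'/\Z f$, where $f=a_q-a_p$. In the first case $f$ has order $k$, which gives the formula. In the second case, choose a splitting $\Gamma'_\R\simeq\bar\Gamma_\R\times\R$ with $f=(0,1)$. The points $a_j$ with $j\ne q$ become lifts of the merged configuration. Their heights represent the form $-\lambda$, so their convex hull is the lifted polytope of $-\lambda$. The two normalizations of volume agree because $[\Gamma':\Z f+\sum_{j\in\sigma}\Z a_j]=\vol(\sigma)$ for every basis $\sigma$ for $\bar\Lambda$.
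\end{proof}

\subsection{Improving moves}

Let $\tilde w\in\R^\Omega$ be generic. For $b$ in the cone spanned by the $a_j$, the function $\tilde w\cdot z$ has a unique maximum on $\{z\in\R_{\ge0}^\Omega:\sum_jz_ja_j=b\}$. The supports of these optimal points are the faces of a regular triangulation $T$ \cite[Chapter~8]{Stu96}. For a face $\tau\in T$, possibly empty, let $V(\tau)$ be the total volume of the maximal simplices containing $\tau$.

\begin{lemma}\label{lem:hall}
Suppose that $u\in\N^\Omega$ satisfies
\begin{equation}\label{eq:hall}
\sum_{j\notin\tau}u_j\ge V(\tau)\quad\text{for all }\tau\in T.
\end{equation}
Then there is $\eta\in\Lambda$ with $\eta\ge-u$ and $\tilde w\cdot\eta>0$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Gamma_\R$ such that no vector $\alpha+\gamma$ with $\alpha\in\Gamma$ has an integer coordinate in any basis. If $\alpha+\gamma$ lies in the cone, let $z(\alpha)$ be its optimal representation. Its support $\sigma(\alpha)$ is a maximal simplex of $T$. Call $\alpha$ a \emph{state} if all entries of $z(\alpha)$ are less than one. For each maximal simplex $\sigma$, there are exactly $\vol(\sigma)$ states with $\sigma(\alpha)=\sigma$.

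Take $u_j$ copies of each index $j$. We assign distinct copies to the states so that the index $j(\alpha)$ assigned to $\alpha$ is not in $\sigma(\alpha)$. This is possible by Hall's marriage theorem. Indeed, given a nonempty set of states, let $\tau$ be the intersection of their simplices. The set has at most $V(\tau)$ elements, and every copy of an index outside $\tau$ is allowed for one of them.

For a state $\alpha$, let $y(\alpha)\in\N^\Omega$ be the coordinatewise integer part of $z(\alpha+a_{j(\alpha)})$. Then $\alpha'=\alpha+a_{j(\alpha)}-\sum_iy_i(\alpha)a_i$ is a state, and $z(\alpha')+y(\alpha)=z(\alpha+a_{j(\alpha)})$. The representation $z(\alpha)+\mathbf e_{j(\alpha)}$ is not optimal, since its support is not a face of $T$. Therefore
\[
\tilde w\cdot\bigl(y(\alpha)-\mathbf e_{j(\alpha)}\bigr)>\tilde w\cdot z(\alpha)-\tilde w\cdot z(\alpha').
\]
The map $\alpha\mapsto\alpha'$ has a cycle. Let $\eta$ be the sum of the vectors $y(\alpha)-\mathbf e_{j(\alpha)}$ along it. Then $\eta\in\Lambda$ and $\tilde w\cdot\eta>0$. Since no copy is used twice, $\eta\ge-u$.
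\end{proof}

\begin{proposition}\label{prop:step}
Let $\omega\ne0$, $W=W_\Lambda(\omega)$, and $u\in\N^\Omega$. If some $\xi\in\Lambda_\R$ satisfies $\xi\ge-u$ and $\omega(\xi)\ge W$, then some $\zeta\in\Lambda$ satisfies $\zeta\ge-u$ and $0<\omega(\zeta)\le W$.
\end{proposition}

\begin{proof}
Take for $\tilde w$ a small generic perturbation of $w$. We may assume that it preserves all strict inequalities between values of $w$ on the fiber of $u$, and that the lifted simplices of $T$ lie on the upper boundary of $Q$. Thus $r_\sigma(j)\ge0$ for all maximal $\sigma\in T$. For $\tau\in T$, put
\[
R_\tau(j)=\sum_{\sigma\supseteq\tau}\vol(\sigma)r_\sigma(j),
\]
where $\sigma$ runs over maximal simplices. This is the total volume of the pyramids with apex $\hat a_j$ over the lifts of these simplices. The pyramids lie in $Q$ and have disjoint interiors, so $0\le R_\tau(j)\le W$. Also, $R_\tau(j)=0$ for $j\in\tau$. Every $\rho\in\Lambda_\R$ satisfies $\omega(\rho)=-\sum_jr_\sigma(j)\rho_j$, and hence
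\begin{equation}\label{eq:average}
V(\tau)\,\omega(\rho)=\sum_jR_\tau(j)(\rho_j^--\rho_j^+)\le W\sum_{j\notin\tau}\rho_j^-.
\end{equation}

Among the points of the fiber with the same value of $w$ as $u$, let $u^*$ maximize $\tilde w$. Applying \eqref{eq:average} to $\rho=\xi+u-u^*$ shows that $u^*$ satisfies \eqref{eq:hall}. By Lemma~\ref{lem:hall}, there is $\eta\in\Lambda$ with $\eta\ge-u^*$ and $\tilde w\cdot\eta>0$. Choose one of least degree. The choices of $\tilde w$ and $u^*$ give $\omega(\eta)>0$.

For $i\in\supp\eta^-$, the vector $\eta^--\mathbf e_i$ violates \eqref{eq:hall}, by minimality. Thus some $\tau\in T$ satisfies
\begin{equation}\label{eq:tight}
\sum_{j\notin\tau}\eta_j^-\le V(\tau).
\end{equation}
Now \eqref{eq:average} gives $\omega(\eta)\le W$, and we take $\zeta=\eta+u^*-u$.
\end{proof}

\subsection{The case of equality}

\begin{theorem}\label{thm:gap}
Let $\mathcal F$ be a fiber such that every index lies in the support of some point of $\mathcal F$. Suppose that $w$ takes two values $h$ and $h+1$ on $\mathcal F$, and no value between them. Then $W_\Lambda(\omega)\ge1$.

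If $W_\Lambda(\omega)=1$, then $\omega(\Lambda)=\Z$, and there is a partition of $\Omega$ such that $\Lambda\cap\ker\omega$ consists of all integer vectors with sum zero on each block.
\end{theorem}

\begin{proof}
The inequality follows from Proposition~\ref{prop:step}. Assume that equality holds. Let $\mathcal G$ be the set of differences $z'-z$, where $z,z'\in\mathcal F$ have $w$-values $h$ and $h+1$. If $g\in\mathcal G$, then no $\zeta\in\Lambda$ with $\zeta\ge-g^-$ has $0<\omega(\zeta)<1$, and every such $\zeta$ with $\omega(\zeta)=1$ belongs to $\mathcal G$. Let $S$ be minimal among the supports of elements of $\mathcal G$.

\smallskip\noindent\emph{Step 1: independence.}
Let $g\in\mathcal G$ have support $S$. We claim that
\begin{equation}\label{eq:needed}
\xi\in(\Lambda_S)_\R,\ \ \xi\ge-g^-,\ \ \omega(\xi)\ge1
\quad\Longrightarrow\quad \xi_k>0\text{ for all }k\in\supp g^+.
\end{equation}
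Indeed, if $\xi_k=0$, then Proposition~\ref{prop:step} for $\Lambda_{S\setminus\{k\}}$, together with \eqref{eq:W-restrict}, gives an element of $\mathcal G$ with smaller support.

It follows that $\supp g^+$ is independent. Otherwise, take a nonzero $\rho\in\Lambda_\R$ supported on it with $\omega(\rho)\ge0$. It has a negative entry, so some $g+\lambda\rho$ with $\lambda>0$ contradicts \eqref{eq:needed}. Replacing $\omega$ by $-\omega$ and $g$ by $-g$ shows that $\supp g^-$ is independent too.

\smallskip\noindent\emph{Step 2: a circuit in $\mathcal G$.}
Run the proof of Proposition~\ref{prop:step} for $\Lambda_S$, with $u=g^-$ and $\xi=g$. It produces $T$, $\eta$, and $\tau$ with $0<\omega(\eta)\le W_{\Lambda_S}(\omega)\le1$. Hence $\omega(\eta)=1$, $\eta\in\mathcal G$, and $\supp\eta=S$. Moreover, \eqref{eq:average} for $\rho=\eta$ and \eqref{eq:tight} are equalities. Put
\[
U=\supp\eta^-\setminus\tau,\quad U'=\tau\cup\supp\eta^+.
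\]
Then $S=U\sqcup U'$, and $U$ is nonempty and independent. The equalities say that $R_\tau(j)=1$ for $j\in U$ and $R_\tau(k)=0$ for $k\in\supp\eta^+$.

Let $z$ be the $\tilde w$-optimal real representation of $\sum_j\eta_j^-a_j$. It is also optimal for $w$. Applying \eqref{eq:needed} to $\eta$ and $\xi=z-\eta^-$ shows that $\supp\eta^+\subseteq\supp z$. Thus $\supp\eta^+$ is a face of $T$.

Let $Q_S$ be the lifted polytope for $\Lambda_S$, and let $\Phi$ be a facet that misses $\hat a_j$ for some $j\in U$. Such a facet exists. Since $R_\tau(j)$ is the whole volume of $Q_S$, the facet $\Phi$ is covered by lifts of maximal simplices containing $\tau$. Since $R_\tau$ vanishes on $\supp\eta^+$, the lift of this face of $T$ lies in $\Phi$. It is therefore a face of one of these simplices. We conclude that $U'$ is independent, and that each facet of $Q_S$ contains the lift of $U$ or the lift of $U'$.

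Suppose that $\rho\in(\Lambda_S)_\R$ and $\omega(\rho)=0$. The vector
\[
\sum_{j\in U}\rho_j\hat a_j=-\sum_{j\in U'}\rho_j\hat a_j
\]
lies in the linear span of every facet of $Q_S$, so it is zero. By independence, $\rho=0$. Hence $\Lambda_S$ has rank one. It is generated by $\eta$, since $\eta/k$ with $k>1$ would give a value of $w$ between $h$ and $h+1$.

\smallskip\noindent\emph{Step 3: the remaining indices.}
Enlarge $S$ to a set $Z$ by adjoining a basis of $\Gamma_\R$ modulo the span of $S$. Then $\Lambda_Z=\Z\eta$. Let $\iota$ be the index of $\sum_{i\in Z}\Z a_i$ in $\Gamma$. For $j\in S$, the basis $\sigma=Z\setminus\{j\}$ has $\vol(\sigma)=\iota|\eta_j|$ and $|r_\sigma(j)|=1/|\eta_j|$. The lift of $Z$ is thus a simplex of volume $\iota$. Since $Q$ has volume one, $\iota=1$ and $Q$ is this simplex.

For $j\notin Z$, let $\theta\in\R_{\ge0}^Z$ be the barycentric coordinates of $\hat a_j$. Then $\mathbf e_j-\theta\in\Lambda_\R\cap\ker\omega$. Since $\iota=1$, there is $\lambda\in[0,1)$ such that
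\begin{equation}\label{eq:rho}
\rho=\mathbf e_j-\theta+\lambda\eta\in\Lambda,\quad\omega(\rho)=\lambda.
\end{equation}
If $\theta$ is not a unit vector, then $\lambda>0$, and $\rho_i>-\eta_i^--1$ for every $i$. By integrality $\rho\ge-\eta^-$, which is impossible. Hence every $\hat a_j$ is a vertex of $Q$. We partition $\Omega$ according to these vertices.

Choose $z\in\mathcal F$ with $w\cdot z=h$ and $z\ge\eta^-$. The space $\Lambda_\R$ is spanned by $\eta$ and the differences $\mathbf e_j-\mathbf e_i$ within blocks. If a block is disjoint from $S$, its coordinate sum is therefore constant on $\mathcal F$, and it is positive by hypothesis. We may thus choose $Z$ so that $z_i\ge1$ for all $i\in Z\setminus S$.

Consider \eqref{eq:rho} for this choice, with $\theta=\mathbf e_i$, and suppose that $\lambda>0$. If $\eta_i\ne0$, then $\rho_i=\lambda\eta_i-1>-\eta_i^--1$. If $\eta_i=0$, then $\rho_i=-1\ge-z_i$. In both cases $\rho\ge-z$, which is again impossible. So $\lambda=0$ and $\mathbf e_j-\mathbf e_i\in\Lambda$. These differences lie in $\ker\omega$, and together with $\eta$ they generate $\Lambda$. This proves the theorem.
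\end{proof}

\section{The support of an extremal vector}\label{sec:support}

\begin{definition}
A separated vector is \emph{extremal} if it has degree $m(\Lambda)$ and has the largest Euclidean norm among the separated vectors of that degree.
\end{definition}

An extremal vector $g$ remains extremal in $\Lambda_{\supp g}$. The next result shows that this restriction has boundedly many coordinates when the dimension is fixed and $\deg g$ is comparable to the volume. We use the Steinitz lemma \cite{GS80}: vectors of norm at most one in a $d$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $d$.

\begin{proposition}\label{prop:support}
Let $g\in\Lambda$ be extremal, let $d=d(\Lambda)$, and let $k$ be the cardinality of $\supp g^-$ or of $\supp g^+$. Then
\[
2^k\deg g\le(2k+4d+1)^d\vol(\Lambda).
\]
\end{proposition}

\begin{proof}
By symmetry we take $k=|X|$, with the notation of Definition~\ref{def:separated}. Put $u=g^-$, $v=g^+$, and $m=\deg g$.

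No nonzero $\zeta\in\Lambda_X$ has all its entries in $\{0,\pm1\}$. Otherwise $g+\zeta$ and $g-\zeta$ would both be separated of degree $m$, and one of them would have larger norm than $g$.

Choose a basis $\sigma$ of largest volume, and use the maximum norm on $\Gamma_\R$ in this basis. By Cramer's rule, $\|a_j\|\le1$ for all $j$. Write $u-v$ as a sum of $m$ vectors $\mathbf e_x-\mathbf e_y$ with $x\in X$ and $y\in Y$, and order them by the Steinitz lemma. We obtain increasing chains $u^{(i)}\le u$ and $v^{(i)}\le v$ in $\N^\Omega$, with coordinate sums $i$, such that the class of $u^{(i)}-v^{(i)}$ has norm at most $2d$. For $0\le i<m$ and $I\subseteq X$, set
\[
u^{(i,I)}=\min(u^{(i)},u-\mathbf 1_X)+\mathbf 1_I,
\]
and let $\alpha(i,I)\in\Gamma$ be the class of $u^{(i,I)}-v^{(i)}$. Then $0\le u^{(i,I)}\le u$ and $\|\alpha(i,I)\|\le2d+k$.

Suppose that $\alpha(i,I)=\alpha(i',I')$. If $i<i'$, then
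\[
\zeta=(v^{(i')}-v^{(i)})+(u^{(i,I)}-u^{(i',I')})
\]
satisfies \eqref{eq:mixed}. Thus $i=i'$, and then $I=I'$ by the observation above. We have found $2^km$ distinct elements of $\Gamma$ of norm at most $2d+k$. Each of the $\vol(\sigma)$ cosets of $\sum_{j\in\sigma}\Z a_j$ contains at most $(2k+4d+1)^d$ such elements.
\end{proof}

\section{Limits of extremal vectors}\label{sec:limits}

We now prove that, for a suitable $N_d$, the number \eqref{eq:main} bounds $m(\Lambda)$ whenever $d(\Lambda)\le d$. Suppose that it does not. Then for every $\nu\ge2$ there is a homogeneous lattice $\Lambda$ with $d(\Lambda)\le d$ and an extremal vector $g$ of degree $m$ such that
\begin{equation}\label{eq:counter}
m>\nu,\quad m>(1-1/\nu)\vol(\Lambda),\quad m>\cir(\Lambda).
\end{equation}
We suppress $\nu$ from the notation. Limits are taken as $\nu\to\infty$, and ``fixed'' means independent of $\nu$.

Restricting to $\supp g$ preserves \eqref{eq:counter}. By Proposition~\ref{prop:support}, this support has bounded cardinality. After passing to a subsequence, we may assume that $\Omega=X\sqcup Y$ is fixed, where $X=\supp g^-$ and $Y=\supp g^+$, and that $\Lambda$ has fixed rank $c$. Put $s=t/m$, so that $s(g)=1$.

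\subsection{The limiting linear form}

\begin{lemma}\label{lem:coordinates}
There are identifications $\Lambda\simeq\Z^c$ under which $g$ is a fixed vector, the linear form $s$ is bounded, and the coordinate forms $b_j(\zeta)=\zeta_j$ satisfy
\begin{equation}\label{eq:coordinates}
b_j=g_js+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi(\zeta)=\zeta-s(\zeta)g$. Its kernel on $\Lambda$ is $\Z g$, by Lemma~\ref{lem:generate}. The nonzero maximal minors of a basis of $\Lambda$ are, up to sign, the numbers $\vol(\sigma)$. Thus the Euclidean covolume of $\Lambda$ is $O(m)$. The distance from $g$ to $\ker t$ is at least $m/\sqrt{|\Omega|}$, so $\pi(\Lambda)$ has bounded covolume.

Suppose that $\|\pi(\zeta)\|_\infty<1$. Subtracting a multiple of $g$, we may assume that $0\le s(\zeta)<1$. Then $\zeta_j>s(\zeta)g_j-1\ge-g_j^--1$, so $\zeta\ge-g^-$. Since $g$ is separated, $s(\zeta)=0$. Hence $\pi(\zeta)=\zeta$ is an integer vector, and it is zero.

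Thus $\pi(\Lambda)$ has bounded covolume and minimum at least one. By Minkowski's second theorem, it has a basis of bounded length. Lift this basis to vectors with $0\le s<1$, and adjoin $g$.
\end{proof}

We use these identifications from now on. The integers $g_j=b_j(g)$ and the forms $b_j$, $s$, $t$ still depend on $\nu$. Pass to a subsequence such that $s$ converges to a linear form $\omega$ on $\R^c$, and each $|g_j|$ is either fixed or tends to infinity. Let $J$ be the set of indices of the first kind and $H$ the set of those of the second. Then $\omega(g)=1$, and $H$ meets both $X$ and $Y$. For $j\in J$, the integer form $b_j$ is bounded, so we may assume that it is fixed. Consider the fixed set
\[
\Pi=\{\eta\in\Z^c:b_j(\eta)\ge-g_j^-\text{ for all }j\in J\}.
\]

Let $\eta\in\Pi$ be fixed with $\omega(\eta)<1$. By \eqref{eq:coordinates}, for all large $\nu$ we have
\begin{equation}\label{eq:automatic}
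t(\eta)<m\quad\text{and}\quad b_x(\eta)\ge-g_x^-\text{ for all }x\in X.
\end{equation}
If also $\omega(\eta)>0$, then $b_y(\eta)\to\infty$ for $y\in Y\cap H$, and $\eta$ satisfies \eqref{eq:mixed}. Therefore
\begin{equation}\label{eq:gap}
\omega(\Pi)\cap(0,1)=\varnothing.
\end{equation}

\subsection{Relations that vary with the lattice}

The unbounded entries of $g$ may grow at different rates. To handle vectors $\eta$ depending on $\nu$, we use the following decomposition.

\begin{lemma}\label{lem:decompose}
Let $M$ be a free abelian group of finite rank, and let $\Pi'\subseteq M$ be defined by finitely many inequalities $f_i\ge-k_i$, with $f_i$ integer linear forms and $k_i\in\N$. Let $\varepsilon$ be a real linear form such that $\varepsilon(\Pi')$ misses some interval $(0,\kappa)$. Then there is a finite set $G\subset M$, with $\varepsilon\le0$ on $G$, such that each $\eta\in\Pi'$ with $\varepsilon(\eta)\le0$ is a sum of elements of $G$ all of whose subsums lie in $\Pi'$.
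\end{lemma}

\begin{proof}
The integer points of a rational polyhedron form finitely many translates of the finitely generated monoid of integer points in its recession cone \cite[Chapter~16]{Sch86}. Write accordingly $\Pi'=F+\N h_1+\cdots+\N h_\ell$, with $F$ finite. Since $0\in\Pi'$, the monoid generated by the $h_i$ lies in $\Pi'$. For $f\in F$, put
\[
P_f=\{p\in\N^\ell:\varepsilon(f)+\textstyle\sum_ip_i\varepsilon(h_i)\le0\}.
\]
It suffices to show that $P_f$ is a finite union of translates of a finitely generated submonoid of $\N^\ell$ on which $\sum_ip_i\varepsilon(h_i)\le0$.

If all $\varepsilon(h_i)\le0$, this is Dickson's lemma. If all $\varepsilon(h_i)\ge0$, the coordinates $p_i$ with $\varepsilon(h_i)>0$ are bounded on $P_f$, and the others are free. Suppose that both signs occur. Two numbers of opposite signs with irrational ratio generate a dense submonoid of $\R$, which is excluded. Hence the $\varepsilon(h_i)$ are commensurable, and $P_f$ is again the set of integer points of a rational polyhedron.
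\end{proof}

\begin{proposition}\label{prop:uniform}
For all large $\nu$, every $\eta\in\Pi$ such that $b_y(\eta)\ge0$ for all $y\in Y$ and $t(\eta)>0$ satisfies $\omega(\eta)\ge1$.
\end{proposition}

\begin{proof}
Call $\eta$ \emph{bad for $\nu$} if it satisfies the hypotheses and $\omega(\eta)<1$. By \eqref{eq:gap}, it then has $\omega(\eta)\le0$. No fixed vector is bad for infinitely many $\nu$, since by \eqref{eq:automatic} it would satisfy \eqref{eq:mixed}.

Suppose that the assertion fails. Choose a fixed subgroup $M\subseteq\Z^c$ of least rank that contains a bad vector for infinitely many $\nu$, and keep only those $\nu$. Then $s|_M\ne0$. Passing to a further subsequence, assume that $s|_M$, divided by its norm, converges to a form $\varepsilon\ne0$. Assume also that each $b_y|_M$ with $y\in Y$ is either fixed or has norm tending to infinity. Let $Y_\infty$ be the set of indices of the second kind. It is nonempty, for otherwise a vector bad for one $\nu$ would be bad for all. By \eqref{eq:coordinates}, the normalized forms $b_y|_M$ converge to $\varepsilon$ for all $y\in Y_\infty$. Put
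\[
\Pi'=\{\eta\in\Pi\cap M:b_y(\eta)\ge0\text{ for all }y\in Y\setminus Y_\infty\}.
\]

If $\omega|_M\ne0$, then $\varepsilon$ is a positive multiple of $\omega|_M$. If $\omega|_M=0$, then $\varepsilon\le0$ on $\Pi'$, because a point of $\Pi'$ with $\varepsilon>0$ would be bad for all large $\nu$. In both cases Lemma~\ref{lem:decompose} applies, and $\varepsilon\le0$ on the bad vectors in $M$. Let $G$ be the resulting finite set.

For large $\nu$, each $b_y$ with $y\in Y_\infty$ is negative on all elements of $G$ with $\varepsilon<0$. Decompose a bad vector $\eta\in M$ as in the lemma, and delete those summands. The remaining sum $\eta'$ lies in $\Pi'$ and has $\omega(\eta')=0$. Either $\eta'=\eta$, or $b_y(\eta')>b_y(\eta)\ge0$ for all $y\in Y_\infty$. Hence $\eta'$ is bad. It lies in $M\cap\ker\varepsilon$, contrary to the minimality of the rank.
\end{proof}

Let $K=\{\zeta\in\Z^c:b_j(\zeta)=0\text{ for all }j\in J\}$.

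\begin{corollary}\label{cor:injective}
The form $\omega$ is injective on $K$.
\end{corollary}

\begin{proof}
Suppose that $\zeta\in K$ is nonzero and $\omega(\zeta)=0$, and let $g'=g\pm\zeta$. By \eqref{eq:coordinates}, $b_j(\zeta)=o(|g_j|)$ for $j\in H$. For large $\nu$, the vector $g'$ therefore has the same signs as $g$, and it has the same entries on $J$.

We claim that $g'$ is separated. If $\eta$ satisfies \eqref{eq:mixed} for $g'$, then $\omega(\eta)\ge1$ by Proposition~\ref{prop:uniform}. That proposition also applies to the extremal vector $-g$, with $X$ and $Y$ interchanged and $\omega$ replaced by $-\omega$. Since $\eta-g'$ satisfies \eqref{eq:mixed} for $-g'$, it gives $-\omega(\eta-g')\ge1$, that is, $\omega(\eta)\le0$. This contradiction proves the claim.

The two vectors $g\pm\zeta$ have degrees $m\pm t(\zeta)$, so $t(\zeta)=0$ by the maximality of $m$. One of them has larger norm than $g$, contradicting extremality.
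\end{proof}

\subsection{Integrality and the construction of a circuit}

\begin{proposition}\label{prop:integral}
We have $\omega(\Z^c)=\Z$. There is a decomposition $J=J_0\sqcup J_1\sqcup\cdots\sqcup J_r$, with $J_1,\ldots,J_r$ nonempty, such that $b_J=(b_j)_{j\in J}$ maps $\Z^c\cap\ker\omega$ isomorphically onto
\[
\{z\in\Z^J:\textstyle\sum_{j\in J_i}z_j=0\text{ for }1\le i\le r\}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda'$ be obtained from $\Lambda$ by merging $X\cap H$ into one index $p$ and $Y\cap H$ into one index $q$. Let $\bar\Lambda$ be obtained by merging $p$ and $q$ into an index $0$. Then $\bar\Lambda\subset\Z^{J\cup\{0\}}$ is fixed, and the surjection $\Z^c\to\bar\Lambda$ has kernel $K$. Let $\bar g$ be the image of $g$. By Lemma~\ref{lem:monotone} and \eqref{eq:counter},
\begin{equation}\label{eq:ratio}
\limsup\,\vol(\Lambda')/m\le1.
\end{equation}
We show that $\omega(\Z^c)=\Z$, and that $\Z^c\cap\ker\omega$ is identified with the integer vectors having sum zero on each block of a partition of $J\cup\{0\}$. The proposition then follows by taking $J_0\cup\{0\}$ to be the block containing $0$.

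Suppose first that $K=0$, and identify $\Z^c$ with $\bar\Lambda$. The form $\lambda=\sum_{y\in Y\cap H}b_y$ satisfies $\lambda/m\to\omega$. Lemma~\ref{lem:merge-two}(2), the continuity of $W_{\bar\Lambda}$, and \eqref{eq:ratio} give $W_{\bar\Lambda}(\omega)\le1$. The fiber of $u=\bar g^-+\mathbf e_0$ contains $u$ and $u+\bar g$, whose supports cover $J\cup\{0\}$. Every point of this fiber has the form $u+\eta$ with $\eta\in\Pi$. By \eqref{eq:gap}, Theorem~\ref{thm:gap} applies and gives both assertions.

Suppose next that $K\ne0$. Since $K\subseteq\Pi$, Corollary~\ref{cor:injective} and \eqref{eq:gap} show that $K=\Z\zeta_0$ with $\omega(\zeta_0)\ge1$. Lemma~\ref{lem:merge-two}(1) gives $\vol(\Lambda')=t(\zeta_0)\vol(\bar\Lambda)$ for large $\nu$. By \eqref{eq:ratio}, $\omega(\zeta_0)=\vol(\bar\Lambda)=1$. The configuration of $\bar\Lambda$ thus consists of the elements of a $\Z$-basis of its quotient group, with repetitions. Partition the indices according to these elements. Then $\bar\Lambda$ is the group of integer vectors with sum zero on each block.

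Since $\bar g\in\bar\Lambda$ has nonzero entries on $J$, every block meets $X\cup\{0\}$. Hence $\bar\Lambda$ is generated by differences $\mathbf e_j-\mathbf e_i$ with $i\in X\cup\{0\}$. All preimages of such a difference lie in $\Pi$, and their values under $\omega$ form a coset of $\Z$. By \eqref{eq:gap}, this coset is $\Z$. Thus $\omega(\Z^c)=\Z$, and $\Z^c\cap\ker\omega$ maps isomorphically onto $\bar\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first record a consequence of integrality. Suppose that $\xi\in\Q^c$ has $\omega(\xi)=1$ and that the line $\R\xi$ is the common kernel of some of the forms $b_j$. Then a positive multiple $k\xi$ is a circuit, and $k=\omega(k\xi)$ is an integer. Since $t(k\xi)\le\deg(k\xi)$, we obtain from \eqref{eq:counter} that
\begin{equation}\label{eq:circuit}
t(\xi)\le\cir(\Lambda)<m.
\end{equation}

Choose real numbers $t_j$, depending on $\nu$, such that $t=\sum_{j\in J}t_jb_j$ on $\ker\omega$. For $1\le i\le r$, let $p_i\in J_i$ maximize $t_j$ on $J_i$. For $j\in J$, define $\eta_j\in\Z^c\cap\ker\omega$ by
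\[
b_J(\eta_j)=
\begin{cases}
\sign(g_j)\,\mathbf e_j,&j\in J_0,\\
\sign(g_j)(\mathbf e_j-\mathbf e_{p_i}),&j\in J_i,\ i\ge1.
\end{cases}
\]
Put $C=g-\sum_{j\in J}|g_j|\eta_j$, $B=\sum_{j\in J}|g_j|$, and $J'=J\setminus\{p_1,\ldots,p_r\}$. There are finitely many choices of the $p_i$, so we may assume that $C$ and the $\eta_j$ are fixed.

The common kernel of the forms $b_j$, $j\in J'$, contains $C$ and meets $\ker\omega$ trivially. Since $\omega(C)=1$, \eqref{eq:circuit} gives $t(C)<m=t(g)$. Hence some $j\in J'$ satisfies
\begin{equation}\label{eq:gain}
t(\eta_j)\ge\bigl(m-t(C)\bigr)/B>0.
\end{equation}
By the choice of the $p_i$, this index belongs to $X$ or to $J_0$. In either case $\eta_j\in\Pi$.

Since $\omega(\eta_j)=0$, Proposition~\ref{prop:uniform} gives $y\in Y$ with $b_y(\eta_j)<0$, for large $\nu$. Necessarily $y\in H$, so $b_y(C)\to\infty$ by \eqref{eq:coordinates}. On the other hand, $s(\eta_j)>0$, so \eqref{eq:coordinates} shows that $b_y(\eta_j)$ is bounded below. For large $\nu$ we thus have
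\[
\mu=-b_y(C)/b_y(\eta_j)\ge B.
\]
The forms $b_k$ with $k\in J'\setminus\{j\}$ cut out the plane spanned by $C$ and $\eta_j$. Together with $b_y$, they cut out the line spanned by $\xi=C+\mu\eta_j$. We have $\omega(\xi)=1$, and $t(\xi)\ge m$ by \eqref{eq:gain}. This contradicts \eqref{eq:circuit}.

Hence \eqref{eq:main} bounds $m(\Lambda)$ for some $N_d$, and Lemma~\ref{lem:generate} completes the proof.
\end{proof}

\section{Toric ideals and hypergeometric systems}\label{sec:gkz}

To treat fixed codimension, we use Doignon's theorem \cite{Doi73}: if a finite system of linear inequalities has no solution in $\Z^c$, then neither has some subsystem of at most $2^c$ inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Put $e_k=N_{2^k+1}$ and $\Lambda=\ker_\Z A$. By Section~\ref{sec:limits} and Lemma~\ref{lem:monotone}, every homogeneous lattice $\Lambda'$ with $d(\Lambda')\le2^k+1$ satisfies
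\begin{equation}\label{eq:weak}
m(\Lambda')\le\max\{e_k,\vol(\Lambda')\}.
\end{equation}
Together with Lemma~\ref{lem:generate}, this settles the case $d\le k$.

Suppose that $n-d\le k$, and let $g\in\Lambda$ be separated with support $S=X\sqcup Y$. The system
\[
\zeta_j\ge-g_j^-\quad(j\in S),\qquad 1\le t(\zeta)\le\deg g-1
\]
has no solution in $\Lambda_S$, a group of rank at most $k$. By Doignon's theorem, this remains true when the first inequalities are imposed only for $j$ in some set $S_0$ of at most $2^k$ indices. Merge $X\setminus S_0$ into one index and $Y\setminus S_0$ into another, omitting either if it is empty. Let $\Lambda'$ be the image of $\Lambda_S$. The image $g'$ of $g$ has the same degree as $g$. It is separated, because a solution of \eqref{eq:mixed} for $g'$ would lift to a solution of the subsystem. The lattice $\Lambda'$ is nonzero and has at most $2^k+2$ coordinates. Now \eqref{eq:weak} and Lemma~\ref{lem:monotone} give $\deg g\le\vol(A)$.

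For the last assertion, express the columns of $A$ in a basis $\sigma$ of largest volume. Their coordinates lie in $[-1,1]$ and have denominators dividing $\vol(\sigma)\le\vol(A)$. There are thus finitely many configurations of distinct vectors with given rank and bounded volume.
\end{proof}

We return to the hypergeometric family. Let $I_A^{\le r}$ be generated by the binomials of $I_A$ of order at most $r$. Define $M_A^{\le r}(\beta)$ by replacing $I_A$ with $I_A^{\le r}$ in the definition of $M_A(\beta)$.

\begin{corollary}\label{cor:gkz}
Let $A\in\Z^{d\times n}$ have rank $d$, not necessarily homogeneous. If $\min(d+1,n-d)\le k$ and $\vol(A)\ge e_k$, then
\[
M_A^{\le\vol(A)}(\beta)=M_A(\beta)\quad\text{for every }\beta\in\C^d.
\]
\end{corollary}

\begin{proof}
Let $\widetilde A$ have columns $(1,0),(1,a_1),\ldots,(1,a_n)$. It is homogeneous of rank $d+1$, and it has the same codimension and volume as $A$. Setting the first variable equal to one maps $I_{\widetilde A}$ onto $I_A$. Apply Theorem~\ref{thm:toric} to $\widetilde A$.
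\end{proof}

Thus the operators of order at most the generic rank determine all characteristic cycles and Gevrey solution sheaves of these families, also at exceptional parameters. Conversely, a statement of this kind for the holonomic rank alone already forces the bound on generators.

\begin{proposition}\label{prop:truncation}
Let $A$ be homogeneous. If $I_A^{\le r}\ne I_A$, then $\rank M_A^{\le r}(\beta)>\rank M_A(\beta)$ for some $\beta\in\N A$, where the left side may be infinite.
\end{proposition}

\begin{proof}
Choose $p,q$ with $Ap=Aq$ and $\partial^p-\partial^q\notin I_A^{\le r}$, and put $\beta=Ap$. Let $f=\sum_zx^z/z!$, where $z\in\N^n$ runs over the vectors with $Az=\beta$ and $\partial^z-\partial^p\in I_A^{\le r}$. This polynomial is annihilated by $I_A^{\le r}$ and by the operators $E_i-\beta_i$, whereas $(\partial^p-\partial^q)f=1$. It defines a homomorphism $M_A^{\le r}(\beta)\to\C[x]$ sending the class of $\partial^p-\partial^q$ to $1$. This class is therefore not $\C[x]$-torsion. It lies in the kernel of the surjection onto $M_A(\beta)$, which has finite rank.
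\end{proof}

\begin{example}
For $A=\left(\begin{smallmatrix}1&1&1\\0&1&e\end{smallmatrix}\right)$ with $e\ge2$, the ideal $I_A$ is generated by $\partial_2^e-\partial_1^{e-1}\partial_3$, and $\vol(A)=e$. Taking cones gives examples of every rank $d\ge2$ and every volume $e\ge2$ for which the bounds of Theorem~\ref{thm:toric} and Corollary~\ref{cor:gkz} are attained.
\end{example}

\end{document}
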